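\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{The least quadratic residue to a modulus of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell(n)$ be the least square-free $r>1$ that is a reduced quadratic residue modulo $n$, and let $k$ be the number of odd primes dividing $n$. Soundararajan and Vargas showed that $\ell(n)\ll k^24^k$, and that $\ell(n)\ge 4^{k-Ck/\log k}$ for certain very large $n$. We lower the upper bound to $4^k(\log k)^2$, and we extend the lower bound to moduli of every size: for each $N\ge k^{Ck}$, some $n\le N$ with $k$ prime factors has
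\[
\ell(n)\ge \min\big(c\,2^k\log k\log N,\ 4^{k-Ck/\log k}\big).
\]
The first term is the order predicted by the natural random model, whose large deviations we determine. We also improve the lower bounds for the maximal order of $\ell(n)$, both with and without GRH. Our constructions use the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent For a positive integer $n$, let $\ell(n)$ be the smallest square-free $r>1$ that is coprime to $n$ and congruent to a square modulo $n$. Suppose that $n$ has $k\ge2$ odd prime factors. Soundararajan and Vargas \cite[Theorem 1.1]{SV} proved that $\ell(n)\ll k^24^k$. By adapting BCH codes, they also found for each $k$ infinitely many $n$ with
\begin{equation}\label{SVlower}
\ell(n)\ge 4^{k-Ck/\log k}.
\end{equation}
This is far above the size $2^k$ suggested by the density of the squares. Their construction prescribes Legendre symbols at all primes below $4^k$, and the bound it yields for $\log n$ is $4^{k+o(k)}$. At the other extreme, on the Generalized Riemann Hypothesis (GRH), the proof of \cite[Theorem 1.2]{SV} gives moduli with $\log n\asymp k\log k$ and $\ell(n)\ge 2^{k-O(k/\log k)}$.

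Our main result sharpens the upper bound, and gives a single lower bound over the whole range between these two constructions.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following properties. If $n$ has $k\ge 2$ odd prime factors, then
\[
\ell(n)\le C\,4^k\Big(\frac{n}{\varphi(n)}\Big)^2\ll 4^k(\log k)^2 .
\]
For every $k\ge2$ and every $N\ge k^{Ck}$ there is an odd square-free $n\le N$, with exactly $k$ prime factors, such that
\begin{equation}\label{lower}
\ell(n)\ge \min\big(c\,2^k\log k\log N,\ 4^{k-Ck/\log k}\big).
\end{equation}
\end{theorem}

Thus, for large $k$, the inequality \eqref{SVlower} already holds for some $n$ with $\log n\le 2^k$. Among moduli with $\log n\asymp k\log k$ we obtain $\ell(n)\gg 2^kk(\log k)^2$, without GRH. We do not improve the term $Ck/\log k$ in \eqref{SVlower}.

To describe the analytic input, call $\theta\in[\frac12,1)$ \emph{admissible} if no Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\operatorname{Re}s>\theta$. A recent preprint of OpenAI \cite[Theorem 1.1]{QRH} proves that $\frac78$ is admissible, and Liu \cite{Liu} has lowered this value slightly. The lower bound \eqref{lower} relies on this theorem, as do the cases $\theta=\frac78$ of Theorems \ref{disc} and \ref{forms}. The upper bound in Theorem \ref{main} does not, and neither does the next result, which explains the first term in \eqref{lower}.

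\begin{theorem}\label{density}
There are absolute constants $c,C>0$ such that the following holds for all large $h$. Let $n_0\ge1$ be odd and square-free, let $k=h+\omega(n_0)$, and suppose that $\max(2^h,n_0^3)\le X\le 4^{h-Ch/\log h}$. Put
\[
E=\frac{\varphi(n_0)}{n_0}\,\frac{X}{2^k}.
\]
Among the $h$-tuples of primes $q_1,\dots,q_h\le x$, the proportion for which $\ell(n_0q_1\cdots q_h)>X$ tends, as $x\to\infty$, to a limit between $e^{-CE}$ and $e^{-cE}$.
\end{theorem}

Since $\varphi(n_0)/n_0\gg1/\log k$, this limit is smaller than $1/N$ once $X$ is a large multiple of $2^k\log k\log N$. We therefore expect the first term in \eqref{lower} to be best possible apart from the constant. This inference is only heuristic.

We turn to bounds in terms of the size of $n$ alone. Put
\[
\kappa(\theta)=2-\theta+\log\frac{\theta}{1-\theta},\qquad\text{so that}\qquad \kappa(\tfrac78)=3.0709\ldots,\quad \kappa(\tfrac12)=\tfrac32 .
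\]

\begin{theorem}\label{disc}
Let $\theta$ be admissible and let $\Delta$ be large. There is an odd square-free $n$ with
\[
\log n\le\Big(\frac{\kappa(\theta)}{\log2}+o(1)\Big)\log\Delta\log\log\Delta
\]
such that each fundamental discriminant $D$ with $1<|D|\le\Delta$ has $(\frac Dp)=-1$ for at least one prime $p\mid n$.
\end{theorem}

Theorem 1.2 of \cite{SV} gives $\log n\ll\log\Delta(\log\log\Delta)^2$ unconditionally, and on GRH it gives the above bound with $2$ in place of $\frac32$. Merely inserting an admissible $\theta$ into the conditional argument of \cite{SV} removes the extra factor $\log\log\Delta$, with $1/(1-\theta)$ in place of $\kappa(\theta)$. The new point in Theorem \ref{disc} is the reduction of $8$ to $3.07\ldots$, and of $2$ to $\frac32$.

One of $\ell(n)$ and $4\ell(n)$ is a fundamental discriminant, so the modulus in Theorem \ref{disc} has $\ell(n)>\Delta/4$. Hence, for large $N$,
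\[
0.225\,\frac{\log N}{\log\log N}\le \max_{n\le N}\log\ell(n)\le(\log4+o(1))\frac{\log N}{\log\log N},
\]
where the upper bound is from \cite{SV}. On GRH the constant $0.225$ may be raised to $0.462$, compared with $0.346\ldots$ in \cite{SV}. There is a corresponding improvement of \cite[Theorem 1.3]{SV}.

\begin{theorem}\label{forms}
Let $\Delta^-(N)$ be the least $\Delta$ such that the primitive positive definite binary quadratic forms with discriminant at least $-\Delta$ together represent all of $1,\dots,N$. Define $\Delta^+(N)$ in the same way, using the primitive indefinite forms with non-square discriminant at most $\Delta$. If $\theta$ is admissible, then
\[
\Big(\frac{\log2}{\kappa(\theta)}+o(1)\Big)\frac{\log N}{\log\log N}\le\log\Delta^{\pm}(N)\le\Big(\frac{\log2}{1-\theta}+o(1)\Big)\frac{\log N}{\log\log N}.
\]
In particular $\log\Delta^\pm(N)\asymp\log N/\log\log N$, without GRH.
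\end{theorem}

For $\Delta^+$ the upper bound is already known with the constant $\log 4$ \cite{SV}. For $\Delta^-$ it comes from running the argument of \cite{SV} with $\theta$ in place of $\frac12$.

Most of our work goes into \eqref{lower}. Prescribing $t$ Legendre symbols modulo a prime $q$ costs about $t$ in $\log q$, so we must prescribe very few. We apply the code of \cite{SV} only to a short initial segment of the primes, and choose each prime factor of $n$ so as to halve the set of surviving residues. Control of a further prime $p$ is taken just before $p$ divides too many survivors. The extension of the code to $p$ is Varshamov's greedy step \cite{Var}, and the policy of intervening only where there is danger resembles Beck's treatment of the local lemma \cite{Beck}. In Theorem \ref{disc} we count biased discriminants by Linnik's method \cite{Linnik} with Heath-Brown's large sieve \cite{HB}, a combination used earlier by Baier \cite{Baier}.

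Finally we mention some related work. When $n$ is four times a primorial, $\ell(n)$ is the least pseudosquare; see \cite{BH,PS} for heuristics and bounds. Bailleul, Hayani and Untrau \cite{BHU} construct composite moduli whose least \emph{prime} quadratic residue is large.

\section{Proof of Theorem \ref{main}}

\noindent The upper bound comes from adding a small sieve to the pigeonhole argument in \cite[Section 5]{SV}. Let $P$ be the product of $2$ and the odd primes $p\le4k$ dividing $n$, and put $\rho=\varphi(P)/P\ge\varphi(n)/(2n)$. Note that $1/\rho\le2^{\omega(P)}\ll2^{k/4}$. The number of integers up to $u$ coprime to $P$ is $\rho u+O(2^{\omega(P)})$. From those up to $x$, discard the multiples of $p^2$ for odd $p\le\sqrt x$, and the multiples of the primes $p>4k$ dividing $n$. Both $\sum_{p>2}p^{-2}$ and $\sum_{p\mid n,\,p>4k}p^{-1}$ are at most $\frac14$. So there are at least
\[
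\tfrac12\rho x-O\big((\sqrt x+k)2^{k/4}\big)
\]
square-free integers up to $x$ coprime to $2n$. If $x=A2^k/\rho$ with a large constant $A$, this exceeds $4\cdot2^k$. Two of these integers, $a\neq b$, then agree modulo $8$ and have the same Legendre symbol at every odd prime dividing $n$. Therefore $\ell(n)\le ab/(a,b)^2\le x^2$. Mertens' theorem gives $n/\varphi(n)\ll\log k$, and the upper bound follows.

For the lower bound we need some notation. Let $V$ be the group of positive square-free integers under $a*b=ab/(a,b)^2$. It is a vector space over $\mathbb F_2$ with the primes as a basis. For a set $T$ of primes, let $V_T$ be the subgroup generated by $T$. For an odd prime $q$, let $\xi_q$ be the character of $V$ with $\xi_q(p)=(\frac pq)$ for $p\ne q$, and $\xi_q(q)=1$. We say that $q$ \emph{removes} $r$ if $\xi_q(r)=-1$. In that case $r$ is not a reduced quadratic residue modulo any multiple of $q$.

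We use the following result as a black box.

\begin{prop}[{\cite[Proposition 2.1]{SV}}]\label{BCH}
There is an absolute constant $C_1\ge1$ such that for each $h\ge2$ some homomorphism $F_h:V\to\{\pm1\}^h$ has no $r$ with $1<r\le4^{h-C_1h/\log h}$ in its kernel.
\end{prop}

Let $h$ be large and $2^h\le X\le4^h$. Call a set $\R$ of square-free integers in $(1,X]$ \emph{$M$-regular} if, for every $d\le X^{2/3}$, it contains at most $2^hM/d$ multiples of $d$. In particular $|\R|\le 2^hM$. For $d>X^{2/3}$ the number of multiples is trivially at most $2^{2h/3}$.

The example we need is the following. Let $n_0\le X^{1/3}$ be odd and square-free, and let $\R(n_0)$ be the set of square-free $r\in(1,X]$ that are reduced quadratic residues modulo $n_0$. These residues occupy $\delta n_0$ classes, where $\delta=2^{-\omega(n_0)}\varphi(n_0)/n_0$. Hence
\begin{equation}\label{multiples}
|\{r\in\R(n_0):d\mid r\}|\le\delta X/d+\delta n_0,
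\end{equation}
and $\R(n_0)$ is $M$-regular with $2^hM=2\delta X$.

\begin{prop}\label{key}
There is an absolute positive integer $C_2$ with the following property. Let $h$ be large, let $M\ge h$, and let $2^hM\le X\le4^{h-C_1h/\log h}$. For any $M$-regular set $\R$ there is a set $\mathcal Q$ of at most $h+C_2$ odd primes such that every element of $\R$ is removed by some $q\in\mathcal Q$, and
\[
\sum_{q\in\mathcal Q}\log q\ll M+h\log h .
\]
\end{prop}

Let us first deduce \eqref{lower}. If $k$ is bounded and $C$ is large, the right side of \eqref{lower} is at most $1$, and the product of the first $k$ odd primes will do. For large $k$, let $n_0$ be the product of the first $t=\lfloor\sqrt k\rfloor$ odd primes, so that $\delta\asymp2^{-t}/\log k$. Put $h=k-t-C_2$. With an absolute constant $C_3$ to be chosen, let $M$ be the largest real number such that
\[
M\le\frac{\log N}{2C_3}\qquad\text{and}\qquad X:=\frac{2^hM}{2\delta}\le4^{h-C_1h/\log h}.
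\]
If $C\ge2C_3$, then $M\ge h$ and $n_0\le X^{1/3}$, so Proposition \ref{key} applies to $\R(n_0)$. The primes in $\mathcal Q$ and those dividing $n_0$ number at most $k$. Add the smallest unused odd primes to make exactly $k$, and let $n$ be their product. Then $\ell(n)>X$. Moreover $\log n\le C_3(M+k\log k)\le\log N$ for a suitable absolute $C_3$. Since $X\asymp2^kM\log k$ and $h=k-O(\sqrt k)$, this proves \eqref{lower}.

Three lemmas prepare the proof of Proposition \ref{key}. If $\theta$ is admissible, $\chi$ is a primitive character modulo $d\ge 1$, and $x\ge2$, then the explicit formula gives
\begin{equation}\label{PNT}
\sum_{p\le x}\chi(p)\log p=\mathbf 1_{d=1}\,x+O_\theta\big(x^\theta\log x\log (dx)\big).
\end{equation}
The proof is that of the case $\theta=\frac12$ in \cite[Theorem 13.7]{MV}. Our first lemma is a standard consequence.

\begin{lemma}\label{random}
Let $H$ be a subgroup of $V$ whose elements are all at most $Y$, where $Y\ge16$. Let $\xi$ be a character of $H$, and let $0<\eta<1$. There is a random odd prime $q$ which always satisfies
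\[
\xi_q|_H=\xi,\qquad \log q\ll\log\big(|H|\eta^{-1}\log Y\big),
\]
and for which $|\E\,\xi_q(r)|\le\eta$ whenever $r\in V\setminus H$ and $r\le Y$.
\end{lemma}

\begin{proof}
For $b\in V$ with $b>1$, the function $q\mapsto\xi_q(b)$ agrees at primes $q\nmid 2b$ with a primitive character of conductor $b$ or $4b$. For $r\le Y$ we have
\[
\sum_{\substack{2<q\le x\\ \xi_q|_H=\xi}}\xi_q(r)\log q=\frac1{|H|}\sum_{a\in H}\xi(a)\sum_{2<q\le x}\xi_q(a*r)\log q .
\]
By \eqref{PNT} with $\theta=\frac78$, this is $x/|H|+O(x^{9/10}\log Y)$ if $r=1$, and $O(x^{9/10}\log Y)$ if $r\notin H$. Take $x=(A|H|\eta^{-1}\log Y)^{10}$ with a large constant $A$. Choose $q$ among the primes on the left, with probability proportional to $\log q$.
\end{proof}

\begin{lemma}\label{segment}
Let $h$ be large, $2^h\le X\le4^h$ and $M>0$, and let $\R$ be $M$-regular. Let $N_p$ be the number of elements of $\R$ with largest prime factor $p$. There is an initial segment $T_0$ of the primes up to $2M$, possibly empty, such that $|T_0|\ll M/h$ and $N_p\le2^{h-1}$ for all $p\notin T_0$.
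\end{lemma}

\begin{proof}
We claim that
\[
N_p\le2^{2h/3}+O\Big(\frac{2^hM\log p}{ph}\Big).
\]
For $p>X^{1/3}$ this is immediate from regularity, as $\log p\gg h$. For $p\le X^{1/3}$, the sum of $\log(r/p)$ over the $r$ counted by $N_p$ is at most
\[
\sum_{p'<p}\frac{2^hM}{pp'}\log p'\ll\frac{2^hM\log p}{p}.
\]
All but at most $X^{1/3}$ of these $r$ have $\log(r/p)\ge\frac13\log X\gg h$, and the claim follows. So a prime with $N_p>2^{h-1}$ satisfies $p/\log p\ll M/h$, and by regularity also $p\le2M$. Let $T_0$ consist of the primes up to the largest such $p$, if there is one.
\end{proof}

A \emph{configuration} is a triple $(S,T,K)$, where $S\subset\R$, $T$ is a set of primes up to $X$, and $K$ is a subgroup of $V_T$ disjoint from $S$. Its \emph{index} is $[V_T:K]$. Here $S$ consists of the integers still to be removed, and all primes $q$ chosen later will have $\xi_q$ trivial on $K$.

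\begin{lemma}\label{moves}
Let $(S,T,K)$ be a configuration.

{\rm (a) Sifting.} Let $q_1,\dots,q_m$ be odd primes whose characters are trivial on $K$. Let $S'$ and $B$ be the sets of elements of $S$ and of $V_T$ that none of them removes. Then there is $K'\supset K$ such that $(S',T,K')$ is a configuration of index $[B:K]$.

{\rm (b) Adjoining.} Suppose that the index is at most $2^i$. Let $p\le X$ be a prime outside $T$ with $|S\cap pV_T|<2^i$. Then there is $K'\supset K$ such that $(S,T\cup\{p\},K')$ is a configuration of index at most $2^i$.
\end{lemma}

\begin{proof}
In (a), take $K'/K$ to be a complement of $B/K$ in $V_T/K$. An element of $S'\cap K'$ would lie in $B\cap K'=K$, which is impossible.

In (b), let $G:V_T\to\mathbb F_2^i$ be a homomorphism with kernel $K$. Extend it to $V_{T\cup\{p\}}$ by giving $G(p)$ a value different from every $G(r/p)$ with $r\in S\cap pV_T$. Let $K'$ be the kernel of the extension.
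\end{proof}

We use a third operation, \emph{thinning}, which keeps just one element of $S$ from each coset of $K$ in $V$ that meets $S$. The group $K$ never shrinks, so any later prime that removes the element kept also removes those discarded. It therefore suffices to start from $S=\R$, apply the three operations, and then remove the final set $S$ by primes whose characters are trivial on the final $K$.

\begin{proof}[Proof of Proposition \ref{key}]
Put $\eta=M^{-2}$ and $Y=\exp(M^3)$, and note that $\log X\le2h\le2M$. Given a thinned configuration with $|T|\le M$, apply Lemma \ref{random} with $H=K$ and $\xi=1$. We obtain a random prime $q$, with $\xi_q$ trivial on $K$, such that
\begin{equation}\label{cost}
\log q\ll|T|+\log M .
\end{equation}
If $r,r'\in S$ are distinct, then none of $r$, $r'$, $r*r'$ lies in $K$. Hence
\begin{equation}\label{pairs}
\Prob\big(\xi_q(r)=1\big)=\frac{1+O(\eta)}2,\qquad \Prob\big(\xi_q(r)=\xi_q(r')=1\big)=\frac{1+O(\eta)}4 .
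\end{equation}
The first estimate also holds for every $r\in V_T\setminus K$.

\smallskip
\emph{First stage.} Let $T_0$ be as in Lemma \ref{segment}, and put $K_0=V_{T_0}\cap\ker F_h$. By Proposition \ref{BCH}, $(\R,T_0,K_0)$ is a configuration of index at most $2^h$. Thin it to obtain $(S_0,T_0,K_0)$. Put
\[
j=\lceil\log_2(hM)\rceil,\qquad m=h-j .
\]
The hypotheses give $m\ge0$ and $j\ll\log M$. Sift by $m$ independent copies of the random prime above, and let $S$ be the set that remains. By \eqref{pairs}, since $m\eta\le1/M$, a given element of $S_0$ remains with probability $2^{-m}(1+O(1/M))$. A given pair remains with probability $4^{-m}(1+O(1/M))$.

For each prime $p\le X$ outside $T_0$ define a set $\mathcal C_p\subset S_0$ as follows. If $p\le2M$, it consists of the elements with largest prime factor $p$. If $p>2M$, it consists of all multiples of $p$ in $S_0$. Put $Z_p=|S\cap\mathcal C_p|$ and $\mu_p=2^{-m}|\mathcal C_p|$. Regularity and Lemma \ref{segment} give
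\[
\mu_p\le2^j\min(1,M/p)\quad(p\le X^{2/3}),\qquad \mu_p\le2^{j-h/3}\quad(p>X^{2/3}).
\]
An element of $\R$ has at most $2h$ prime factors, and at most one of them exceeds $X^{2/3}$. Thus
\[
\sum_p\mu_p\le2h\cdot2^jM\ll4^j,\qquad
\sum_p\mu_p^2\le4^j\sum_p\min\Big(1,\frac{M^2}{p^2}\Big)+\frac{4^jM}{2^{h/3}}\ll\frac{4^jM}{\log M}.
\]
The survival probabilities give $\E Z_p(Z_p-1)\ll\mu_p^2$ and $\E(Z_p-\mu_p)^2\ll\mu_p+\mu_p^2/M$. They also give $\E|S|\ll2^jM$. Applying the first estimate in \eqref{pairs} to the non-trivial cosets of $K_0$ in $V_{T_0}$, we find that the new index satisfies $\E[B:K_0]\ll2^j$. By Markov's inequality we may fix the $m$ primes so that, simultaneously,
\[
|S|\ll2^jM,\quad[B:K_0]\ll2^j,\quad\sum_p(Z_p-\mu_p)^2\ll4^j,\quad\sum_pZ_p(Z_p-1)\ll\frac{4^jM}{\log M}.
\]
The third bound shows that every $Z_p$ is $O(2^j)$. So there is an integer $I$ with $j\le I\le j+O(1)$ such that the index is at most $2^I$ and every $Z_p$ is less than $2^{I-1}$.

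Now adjoin the primes $p\le2M$ outside $T_0$, in increasing order. When $p$ is reached we have $S\cap pV_T=S\cap\mathcal C_p$, so Lemma \ref{moves}(b) applies with $i=I$. Then thin.

\smallskip
\emph{Second stage.} For any configuration, let $d_p$ be the number of multiples of $p$ in $S$, and put
\[
W_i=|T|+\frac{|S|}{2^i\log M}+\frac8{4^i}\sum_{p\notin T}d_p(d_p-1).
\]
Say that the configuration has \emph{level $i$} if it is thinned, its index is at most $2^i$, and $d_p<2^{i-1}$ for all $p\notin T$. The first stage has produced a configuration of level $I$ with $W_I\ll M/\log M$.

Suppose that we have a configuration of level $i\ge3$ with $W_i\le M$. We claim that, using one more prime $q$, we can reach a configuration of level $i-1$ with
\begin{equation}\label{step}
W_{i-1}(\text{new})\le\big(1+O(2^{-i}+\eta)\big)\,W_i(\text{old}).
\end{equation}
Sift by the random prime $q$. By \eqref{pairs}, the mean of the new $W_{i-1}$ is $1+O(\eta)$ times the old $W_i$. The new index is at most $2^{i-1}$, unless the old index is exactly $2^i$ and $\xi_q$ is trivial on $V_T$. When the old index is $2^i$, the latter event has probability
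\[
2^{-i}\sum_{b\in V_T/K}\E\,\xi_q(b)\le2^{-i}+\eta .
\]
Since $W_{i-1}\ge0$, some value of $q$ gives both \eqref{step} and index at most $2^{i-1}$.

Next adjoin, one at a time, all primes $p\notin T$ that now have $d_p\ge2^{i-2}$. Sifting did not increase any $d_p$, so $d_p<2^{i-1}$, and Lemma \ref{moves}(b) keeps the index at most $2^{i-1}$. Each such prime adds $1$ to $|T|$. As $d_p\ge2$, it also deletes from $W_{i-1}$ the term
\[
\frac{8d_p(d_p-1)}{4^{i-1}}\ge\frac{4d_p^2}{4^{i-1}}\ge1 .
\]
So $W_{i-1}$ does not increase. Finally thin, which increases neither $W_{i-1}$ nor any $d_p$. This proves the claim.

Since $\sum_{i\le I}(2^{-i}+\eta)\ll1$, we can descend to level $2$ with $W_i\ll M/\log M$ throughout. In particular $|T|\ll M/\log M$ at every step.

\smallskip
\emph{Last stage.} At level $2$ we have $|T|+|S|\ll M$, and $d_p\le1$ for all $p\notin T$. The subgroup $H$ generated by $T$ and $S$ has order $2^{O(M)}$, and its elements are at most $X^{O(M)}\le Y$. Apply Lemma \ref{moves}(b) with $i=2$ to all the remaining primes up to $X$. This shows that the group generated by the primes up to $X$ has a subgroup of index at most $4$ that contains $K$ and misses $S$. That subgroup is the common kernel of two characters. By Lemma \ref{random}, there are two primes $q$ with $\log q\ll M$ whose characters agree with these two on $H$. Both characters are trivial on $K$, and the two primes together remove all of $S$.

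We have used at most $m+(I-2)+2=h+O(1)$ primes. By \eqref{cost}, the sum of their logarithms is
\[
\ll h\Big(\frac Mh+\log M\Big)+I\Big(\frac M{\log M}+\log M\Big)+M\ll M+h\log M .
\]
As $h\log(M/h)\le M$, this is $O(M+h\log h)$.
\end{proof}

\section{Proof of Theorem \ref{density}}

\noindent Let $\R=\R(n_0)$ and $\delta$ be as in Section 2, so that $\delta X=2^hE$ and $\R$ is $2E$-regular. Let $F:V\to\{\pm1\}^h$ be a random homomorphism whose values at the primes are independent and uniform. By quadratic reciprocity and the prime number theorem in progressions, the limit in the theorem exists and equals the probability that $\ker F$ misses $\R$.

For the lower bound, take $T_0$ and $N_p$ from Lemma \ref{segment}. With probability $2^{-h|T_0|}\ge e^{-O(E)}$, the map $F$ agrees with $F_h$ on $T_0$, and then its kernel misses $\R\cap V_{T_0}$. Reveal the other values $F(p)$ in increasing order of $p$. Each has to avoid at most $N_p\le2^{h-1}$ values determined by the earlier ones. They all do so with probability at least
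\[
\prod_{p\notin T_0}\big(1-2^{-h}N_p\big)\ge\exp\big(-2^{1-h}|\R|\big)\ge e^{-4E}.
\]

For the upper bound, condition on the values $F(p)$ for $p\le\sqrt X$. We may assume that no element of $\R$ composed of these primes lies in $\ker F$. If $p>\sqrt X$ and $pa$, $pb$ are distinct elements of $\R$, then $a*b$ is an element of $\R$ composed of primes up to $\sqrt X$. Thus $F(a)\ne F(b)$, and $F(p)$ has to avoid exactly $N_p$ values. The probability is therefore at most
\[
\exp\Big(-2^{-h}\sum_{p>\sqrt X}N_p\Big),
\]
and it remains to show that the sum is $\gg\delta X$.

The reduced quadratic residues modulo $n_0$ up to $u$ number $\delta u+O(\delta n_0)$. Discarding multiples of squares, and using $\sum_pp^{-2}<0.453$, we get $|\R|\ge(0.547-o(1))\delta X$. Only $o(\delta X)$ elements of $\R$ lie below $X^{0.99}$. So $\sum_{r\in\R}\log r\ge0.54\,\delta X\log X$ for large $h$. On the other hand, \eqref{multiples} gives
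\[
\sum_{r\in\R}\log r=\sum_{r\in\R}\sum_{p\mid r}\log p\le\big(\tfrac12+o(1)\big)\delta X\log X+\log X\sum_{p>\sqrt X}N_p .
\]
Comparing the two estimates finishes the proof.

\section{Proof of Theorem \ref{disc}}

\noindent Write $L=\log\Delta$ and $\chi_D=(\frac D\cdot)$, and fix a small $\epsilon>0$. Implied constants may depend on $\theta$. A fundamental discriminant $D$ with $1<|D|\le\Delta$ \emph{survives} a set of primes if $\chi_D(p)\neq-1$ for every $p$ in the set. We use small primes while there are many survivors, and move to larger ones as the survivors become scarce.

\begin{lemma}\label{first}
Let $t=\lfloor(1-\theta)L/\log2\rfloor$. For large $\Delta$, at most $\Delta^{\theta+\epsilon}$ discriminants survive the first $t$ odd primes.
\end{lemma}

\begin{proof}
Let $P$ be the product of these primes, so that $\log P\sim t\log L$. Let $d>1$ divide $P$, and put $\chi=(\frac\cdot d)$. Since $L(s,\chi)$ has no zeros to the right of $\theta$, Littlewood's argument with the Borel--Carath\'eodory and three circles theorems (see \cite[\S14.2]{Tit}) gives
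\[
\log L(s,\chi)\ll_\epsilon\big(\log (d(|s|+2))\big)^{1-\epsilon'}\qquad(\operatorname{Re}s\ge\theta+\epsilon/4)
\]
for some $\epsilon'>0$ depending on $\epsilon$. As $\log d\ll L\log L$, it follows that $|L(s,\chi)|\le\Delta^{o(1)}$ for such $s$ with $|s|\le2\Delta$. Perron's formula then gives $\sum_{a\le\Delta}\chi(a)\ll_\epsilon\Delta^{\theta+\epsilon/2}$. Hence
\[
\sum_{0<|a|\le\Delta}\ \prod_{p\mid P}\Big(1+\Big(\frac ap\Big)\Big)=\sum_{d\mid P}\ \sum_{0<|a|\le\Delta}\Big(\frac ad\Big)\ll_\epsilon\Delta+2^t\Delta^{\theta+\epsilon/2}.
\]
All terms on the left are non-negative, and a survivor $D$ contributes at least $2^{t-\omega(|D|)}\ge2^t\Delta^{-o(1)}$. Since $2^t\asymp\Delta^{1-\theta}$, the lemma follows.
\end{proof}

For fixed $A>1$, let $\mathcal P_A$ be the set of primes in $(L^A,2L^A]$. Call $D$ \emph{$A$-biased} if $\chi_D(p)\ne-1$ for more than $(\frac12+\epsilon)|\mathcal P_A|$ of these primes.

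\begin{lemma}\label{biased}
At most $\Delta^{1/A+o(1)}$ fundamental discriminants with $1<|D|\le\Delta$ are $A$-biased. If $A>1/(1-\theta)$ and $\Delta$ is large, there are none.
\end{lemma}

\begin{proof}
Only $O(L)=o(|\mathcal P_A|)$ primes divide $D$. So, for large $\Delta$, a biased $D$ has $\sum_{p\in\mathcal P_A}\chi_D(p)\ge\epsilon|\mathcal P_A|$. By \eqref{PNT} this sum is $O(L^{A\theta+1})$, which proves the second assertion.

Heath-Brown's large sieve \cite[Corollary 2]{HB} gives, uniformly for complex numbers $c_a$,
\[
\sum_{1<|D|\le\Delta}\Big|\sum_{a\le\Delta}c_a\chi_D(a)\Big|^2\le\Delta^{1+o(1)}\sum_{\substack{a,b\le\Delta\\ ab\text{ a square}}}|c_ac_b|,
\]
where $D$ runs over fundamental discriminants. Apply this to the $m$-th power of the sum over $\mathcal P_A$, with $m=\lfloor L/\log(2L^A)\rfloor$. At most $(2m|\mathcal P_A|)^m$ of the $2m$-tuples of primes in $\mathcal P_A$ have square product. So the number of biased $D$ is at most
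\[
\Delta^{1+o(1)}\Big(\frac{2m}{\epsilon^2|\mathcal P_A|}\Big)^m=\Delta^{1+o(1)}L^{(1-A+o(1))m}=\Delta^{1/A+o(1)}.\qedhere
\]
\end{proof}

We now build $n$, measuring contributions to $\log n$ in units of $L\log L/\log2$. Begin with the primes of Lemma \ref{first}, at a cost of $1-\theta+o(1)$.

Suppose that the current set $\mathcal D$ of survivors has more than $\Delta^\alpha$ elements, where $\alpha\in[1-\theta,1)$ is fixed, and take $A=1/\alpha+\epsilon$. By Lemma \ref{biased}, only $o(|\mathcal D|)$ survivors are $A$-biased. Averaging over $\mathcal P_A$, we find a prime that leaves at most $(\frac12+2\epsilon)|\mathcal D|$ of them. For fixed $\alpha'>\alpha$, repeating this step reduces the number of survivors from at most $\Delta^{\alpha'}$ to at most $\Delta^\alpha$. The cost of doing so is at most $(\alpha'-\alpha)(1/\alpha+O(\epsilon))+o(1)$. Divide $[1-\theta,\theta+\epsilon]$ into finitely many intervals of length at most $\epsilon$, and work downwards through them. We arrive at no more than $\Delta^{1-\theta}$ survivors, at a cost of at most
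\[
\int_{1-\theta}^{\theta}\frac{d\alpha}\alpha+O(\epsilon)=\log\frac\theta{1-\theta}+O(\epsilon).
\]

Finally take $A=1/(1-\theta)+\epsilon$. Now no discriminant is biased, so the same step can be repeated until no survivor is left. This costs at most $(1-\theta)A+O(\epsilon)=1+O(\epsilon)$. The three costs add up to $\kappa(\theta)+O(\epsilon)$, and the product $n$ of all the chosen primes has the required property. As $\epsilon$ is arbitrary, the theorem follows.

\section{Binary quadratic forms: Proof of Theorem \ref{forms}}

\noindent We follow \cite[Section 4]{SV}, which rests on two classical facts about a fundamental discriminant $D$; see \cite[Propositions 4.1 and 7.1]{Buell}. An integer represented by a primitive form of discriminant $Dt^2$ is also represented by a form of discriminant $D$. A square-free $n>0$ is represented by a form of discriminant $D$ exactly when $D$ is a square modulo $4n$.

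It follows that the integer $n$ of Theorem \ref{disc} is not represented by any primitive form whose discriminant is a non-square of absolute value at most $\Delta$. Taking $\Delta$ as large as the condition $n\le N$ allows gives the lower bound.

The upper bound for $\Delta^+$ is contained in \cite[Theorem 1.3]{SV}. For $\Delta^-$ it is enough to represent each square-free $n\le N$. Let $n'$ be the odd part of $n$. Expanding the product below and using characters modulo $8$, we obtain from \eqref{PNT} that
\[
\sum_{\substack{q\le\Delta\text{ prime}\\ q\equiv7\bmod8}}\log q\prod_{p\mid n'}\Big(1+\Big(\frac{-q}p\Big)\Big)=\frac\Delta4+O\big(2^{\omega(n)}\Delta^\theta\log^2(N\Delta)\big).
\]
Since $\omega(n)\le(1+o(1))\log N/\log\log N$, this is positive for some $\Delta$ of the size stated in the theorem. Then there is a prime $q\le\Delta$ for which the fundamental discriminant $-q$ is a square modulo $4n$, as required.

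\section{Further questions}

\noindent The most natural remaining question is whether the largest value of $\ell(n)$, over all $n$ with $k$ odd prime factors, is $4^{k+O(\log k)}$. We have not settled this. The term $Ck/\log k$ in our results is inherited from Proposition \ref{BCH}. It arises there because each prime $p$ is matched with a polynomial over $\mathbb F_2$ whose degree equals $\log_2p$ only up to a bounded error.

Theorem \ref{density} suggests the conjecture that $\ell(n)\ll2^k\log k\log n$ for all $n$ with $k\ge2$ odd prime factors. By Theorem \ref{main}, this would be sharp throughout the range $Ck\log k\le\log N\le2^{k-Ck/\log k}$ for the bound $N$ on the modulus, with a suitable constant $C$. Even for primorials we cannot prove that $\ell(n)\le(4-\epsilon)^k$.

The same heuristics suggest that Theorem \ref{disc} holds with $1$ in place of $\kappa(\theta)$, and with no smaller constant. The argument of Section 4 would give the value $1$ if, for every fixed $A>1$ and $\epsilon>0$, the number of $A$-biased discriminants were $\Delta^{o(1)}$.

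\end{document}
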